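\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,relsize}
\usepackage[bbgreekl]{mathbbol}
\DeclareSymbolFontAlphabet{\mathbb}{AMSb}
\DeclareSymbolFontAlphabet{\mathbbl}{bbold}
\newcommand{\Prism}{{\mathlarger{\mathbbl{\Delta}}}}
\usepackage{titlesec}
\titleformat{\section}{\centering\large\sc}{\thesection.}{0.7em}{}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\cC}{\mathcal C}
\newcommand{\fS}{\mathfrak S}
\newcommand{\tS}{\widetilde{\mathfrak S}}
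\newcommand{\fM}{\mathfrak M}
\newcommand{\m}{\mathfrak m}
\newcommand{\Qp}{\mathbf Q_p}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\BdR}{B_{\mathrm{dR}}}
\newcommand{\BB}{\mathbb B_{\mathrm{dR}}^+}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sat}{\mathrm{sat}}

\begin{document}
\title{\large\bf PRISMATIC $F$-CRYSTALS FROM THE\\ COEFFICIENTS OF CRYSTALLINE PERIODS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a complete discretely valued extension of $\Qp$ with perfect residue field, and let $E\subseteq K$ be finite over $\Qp$. We give a short proof of the theorem of Bhatt--Scholze ($E=\Qp$) and Pham (any $E$) identifying prismatic $F$-crystals on $\cO_K$ with lattices in $E$-crystalline Galois representations. We expand the periods of a lattice in a topological basis over the Breuil--Kisin ring, and show by Cramer's rule that their coefficients span a finitely generated module. Its double dual is the required $F$-crystal. The proof uses neither slope filtrations, nor the Fargues--Fontaine curve, nor Kisin's theory, and the descent datum is integral by construction.
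\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Fix a complete discretely valued extension $K$ of $\Qp$ whose residue field $k$ is perfect. Write $C$ for the completion of an algebraic closure and $G_K$ for the Galois group. Fix also a finite extension $E/\Qp$, with uniformizer $\pi$ and residue field $\mathbf F_q$, and an embedding $\tau_0:E\hookrightarrow K$. Bhatt and Scholze \cite{BS} described lattices in crystalline $\Qp$-representations of $G_K$ in terms of the prismatic site of $\cO_K$. For representations with coefficients in $E$ one uses the $\cO_E$-prisms of Marks \cite{Mar} and Ito \cite{Ito}, whose Frobenius $\varphi$ is $\cO_E$-linear and lifts the $q$-th power map modulo $\pi$. Let $(\cO_K)_\Prism$ be the site of bounded $\cO_E$-prisms $(A,I)$ with an $\cO_E$-algebra map $\cO_K\to A/I$.

\begin{defn}
The category $\mathrm{Vect}^\varphi((\cO_K)_\Prism,\cO_\Prism)$ of prismatic $F$-crystals consists of crystals of vector bundles $\E$ together with an isomorphism $\varphi_\E:(\varphi^*\E)[1/\I_\Prism]\simeq\E[1/\I_\Prism]$. Replacing $\cO_\Prism$ by $\cO_\Prism[1/\I_\Prism]^\wedge_\pi$ gives the Laurent $F$-crystals. With $\Ainf:=W_{\cO_E}(\cO_C^\flat)$, the \'etale realization of either kind of object is the $G_K$-module
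\[
T(\E):=\bigl(\E(\Ainf)[1/I]^\wedge_\pi\bigr)^{\varphi=1}.
\]
\end{defn}

\begin{defn}[\cite{KR}]
An $E$-linear representation $V$ of $G_K$ is $E$-crystalline if it is crystalline over $\Qp$ and $\bigoplus_{\tau\neq\tau_0}V\otimes_{E,\tau}C$ is a trivial $C$-semilinear representation. We write $\mathrm{Rep}^{\mathrm{cris}}_{\cO_E}(G_K)$ for the category of $G_K$-stable $\cO_E$-lattices in such representations.
\end{defn}

The purpose of this paper is to give a simpler proof of the following result.

\begin{thm}[{\cite[Theorem 1.5]{Pha}; \cite{BS} for $E=\Qp$}]\label{main}
\'Etale realization is an equivalence of categories
\[
T:\mathrm{Vect}^\varphi((\cO_K)_\Prism,\cO_\Prism)\simeq\mathrm{Rep}^{\mathrm{cris}}_{\cO_E}(G_K).
\]
\end{thm}

The proofs in \cite{BS}, \cite{DL} and \cite{Pha} have two difficult steps. The first produces a module over one prism. It rests on Kedlaya's slope theory \cite{Ked}, following Kisin \cite{Kis}. The second shows that a descent datum, given at first over a larger ring, is bounded. For this Bhatt--Scholze use the Beilinson fibre sequence, while Du--Liu and Pham use a successive approximation. The result then has to be matched with the given Galois lattice. For general $E$, Pham also uses vector bundles on the Fargues--Fontaine curve to characterize $E$-crystalline representations.

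We replace these steps by a single construction, which also gives full faithfulness. The inputs are the basic theory of $B_{\mathrm{cris}}$, flatness of prismatic envelopes, and the description of \emph{all} Galois lattices by Laurent $F$-crystals. These are stated as (F1), (F2), (P1), (P2) below, and the proof in \cite{Pha} rests on the same foundations. We start from a Galois representation and never from an abstract filtered isocrystal. Thus we neither use nor reprove that weakly admissible implies admissible.

\subsection{Sketch of the proof of Theorem \ref{main}}
Let $T$ be an $E$-crystalline lattice of rank $n$, twisted so that its weights are nonnegative, and let $D$ be its isocrystal. Let $\fS$ be a Breuil--Kisin prism and $R=\fS\langle I/\pi\rangle[1/\pi]$. The coproduct $\tS=\fS\sqcup\Ainf$ has a topological basis $(b_i)$ over $\fS$. Each $t\in T\subseteq D\otimes\Ainf\langle I/\pi\rangle$ therefore has an expansion
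\[
t=\sum_i t_ib_i,\qquad t_i\in D\otimes R .
\]
Let $N$ be the $\fS$-span of all the $t_i$. The proof rests on two observations.
\begin{enumerate}
\item \emph{$N$ is finitely generated of rank $n$.} The equation $\varphi(t)=t$ forces the $n\times n$ minors of the family $(t_i)$, after division by one common factor, to be uniformly bounded on the open unit disk. Cramer's rule then puts $N$ inside a free $\fS$-module of rank $n$.
\item \emph{$N$ is a crystal.} Its base change along a map $\fS\to A$ is spanned by the values on $T$ of all $A$-linear forms on $A\sqcup\Ainf$. This description does not involve the map.
\end{enumerate}

The ring $\tS$ was used as a period ring by Guo \cite{Guo}, whose construction is the closest to ours. For $E=\Qp$ he recovers the Breuil--Kisin module as $(T\otimes\tS[1/\mu])^{G_K}$, where $\mu=[\epsilon]-1$, and he studies these invariants through the Nygaard filtration and Tate--Sen theory. We take coefficients instead of invariants, and need only the freeness and the universal property of $\tS$. Our estimate for the minors (Lemma \ref{bound}) is a scalar relative of the boundedness results in \cite[\S2.2]{DL} and \cite[Proposition 1.7]{Pha}. Descending from a large ring by means of linear forms is an idea that also appears in \cite{Ked}. The function $\lambda$ and the use of a derivation to exclude zeros go back to \cite{Kis}. The proof that \'etale realizations are crystalline is Dwork's Frobenius trick, as in \cite[Proposition 5.3]{BS}.

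Section \ref{reps} expresses the $E$-crystalline condition as an equality of two integers. Section \ref{lattices} constructs the $F$-crystal of a lattice. Section \ref{equiv} shows that this construction is inverse to $T$.

\begin{notation}
Let $K_0=W(k)[1/p]$, $E_0=W(\mathbf F_q)[1/p]$, $W=W_{\cO_E}(k)$ and $L=W[1/\pi]=K_0\otimes_{E_0}E$. An isocrystal is a finite dimensional $L$-vector space $D$ with a semilinear bijection $\varphi$, and $t_N(D)$ is the $\pi$-adic valuation of its determinant. Fix a uniformizer $\pi_K$ of $K$, with Eisenstein polynomial $d\in W[u]$ of degree $e$. Put $\rho=|\pi_K|$, so that $\rho^e=|\pi|$. Let $\fS=W[[u]]$, with $\varphi(u)=u^q$ and maximal ideal $\m$. We write $x\sim y$ if $x\in\fS^\times y$.
\end{notation}

\section{\texorpdfstring{$E$}{E}-crystalline Galois representations}\label{reps}
\subsection{Period rings}
Let $B_{\max}^+=W(\cO_C^\flat)[\,[p^\flat]/p\,]^\wedge_p[1/p]$, and let $B_{\max}$ be obtained by inverting $\log[\epsilon]$. Write $\varphi_p$ for the usual Frobenius. Since $\varphi_p(B_{\max})\subseteq B_{\mathrm{cris}}\subseteq B_{\max}$, we have
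\[
D^*(V):=\Hom_{\Qp[G_K]}(V,B_{\max})=\Hom_{\Qp[G_K]}(V,B_{\mathrm{cris}})
\]
for every $p$-adic representation $V$ \cite[\S III.2]{Col}. We use the following classical facts.
\begin{itemize}
\item[(F1)] The map $\varphi_p$ is bijective on $D^*(V)$, and $\dim_{K_0}D^*(V)\le\dim_{\Qp}V$, with equality exactly when $V$ is crystalline. In that case $D^*(V)_K=\Hom_{\Qp[G_K]}(V,\BdR)$, the map $D^*(V)_K\otimes_K\BdR\to\Hom_{\Qp}(V,\BdR)$ is a filtered isomorphism, and the Hodge and Newton numbers of $D^*(V)$ are equal \cite[Expos\'e III]{Fon}.
\item[(F2)] If all elements of $D^*(V)$ take values in $\BdR^+$, then they take values in $B_{\max}^+$. Indeed, if $x\in B_{\mathrm{cris}}$ and $\varphi_p^i(x)\in\BdR^+$ for all $i\ge0$, then $\varphi_p^2(x)\in B_{\mathrm{cris}}^+$ \cite[Expos\'e II, Th\'eor\`eme 5.3.7]{Fon}.
\end{itemize}
We call $V$, or a lattice in $V$, \emph{nonnegative} if $V$ is crystalline and satisfies the hypothesis of (F2). This says that its Hodge--Tate weights are $\ge0$, the cyclotomic character having weight $1$.

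The kernel $I$ of $\theta:\Ainf\to\cO_C$ is generated by $\xi=\pi-[\pi^\flat]$, and $\Ainf[1/\pi]^\wedge_\xi=\BdR^+$. Put $B^{(+)}_{\max,E}=B^{(+)}_{\max}\otimes_{E_0}E$. Then
\begin{equation}\label{bmax}
B^+_{\max,E}=\Ainf[\xi/\pi]^\wedge_\pi[1/\pi].
\end{equation}
Indeed, with $x=[\pi^\flat]/\pi$ and $a=[E:E_0]$, the element $[p^\flat]/p$ is a unit multiple of $x^a$, and $\Ainf[x^a]\subseteq\Ainf[x]\subseteq\pi^{-a}\Ainf[x^a]$.

\subsection{Relation with isocrystals}
For an $E$-linear representation $V$, set $H(V)=\Hom_{E[G_K]}(V,B_{\max,E})$.

\begin{lem}\label{criterion}
Let $n=\dim_EV$ and $H=H(V)$.
\begin{enumerate}
\item[(1)] $H$ is an isocrystal of dimension at most $n$. The representation $V$ is nonnegative if and only if $\dim_LH=n$ and all elements of $H$ take values in $B^+_{\max,E}$.
\item[(2)] Suppose $V$ is nonnegative. There are a basis $x_1,\dots,x_n$ of $H\otimes_LK$ and integers $h_j\ge0$ such that the $\xi^{-h_j}x_j$ form a $\BdR^+$-basis of $\Hom_E(V,\BdR^+)$. We have $\sum h_j\le t_N(H)$, with equality if and only if $V$ is $E$-crystalline.
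\end{enumerate}
\end{lem}
\begin{proof}
(1) The trace identifies $D^*(V)$ with $\Hom_{E[G_K]}(V,B_{\max}\otimes_{\Qp}E)$. The ring $B_{\max}\otimes_{\Qp}E$ is a product of $[E_0:\Qp]$ factors, permuted cyclically by $\varphi_p$, and one of them is $B_{\max,E}$. Hence
\begin{equation}\label{sum}
D^*(V)=\bigoplus_{0\le i<[E_0:\Qp]}\varphi_p^i(H).
\end{equation}
Now apply (F1) and (F2).

(2) By \eqref{sum}, the Newton number of $D^*(V)$ is the $p$-adic valuation of the determinant over $K_0$ of $\varphi=\varphi_p^{[E_0:\Qp]}$ on $H$. This equals $t_N(H)$, because $v_p\circ N_{L/K_0}=v_\pi$.

The factor $K$ of $K\otimes_{\Qp}E$ defined by $\tau_0$ gives a splitting of filtered spaces
\[
D^*(V)_K=(H\otimes_LK)\oplus H',\qquad H\otimes_LK=\Hom_{E[G_K]}(V,\BdR).
\]
Choose a basis $(x_j)$ adapted to the filtration of the first summand, with jumps $h_j$. It has the stated property by the filtered isomorphism in (F1), and (F1) also gives $t_N(H)=\sum h_j+t_H(H')$. The jumps of $H'$ are the weights of the Hodge--Tate representation $\bigoplus_{\tau\ne\tau_0}V\otimes_{E,\tau}C$. They are $\ge0$, so their sum $t_H(H')$ is $\geq 0$, and it vanishes exactly when this representation is trivial.
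\end{proof}

A crystalline $V$ is $E$-crystalline when its weights at all $\tau\neq\tau_0$ vanish, so the notion is stable under duals and $\otimes_E$. The Lubin--Tate character $\chi:G_K\to\cO_E^\times$ comes from a one-dimensional $p$-divisible group on whose Lie algebra $\cO_E$ acts through $\tau_0$. It is therefore $E$-crystalline, with weight $1$ at $\tau_0$. Hence any $E$-crystalline representation becomes nonnegative after twisting by a large power of $\chi$.

\section{Construction of Breuil--Kisin modules and crystals}\label{lattices}
\subsection{Preliminaries on \texorpdfstring{$\cO_E$}{OE}-prisms}
We write maps of prisms in the direction of ring maps. The site $(\cO_K)_\Prism$ contains $(\fS,(d))$, $(\Ainf,(\xi))$ and $(W,(\pi))$. There are maps $\fS\to\Ainf$, $u\mapsto[\pi_K^\flat]$, and $\fS\to W$, $u\mapsto0$. (The prism $(\Ainf,(\varphi(\xi)))$ used in \cite{Pha} is $G_K$-equivariantly isomorphic to ours through $\varphi$.) As $k$ is perfect, $W\to A/I$ lifts uniquely to an $\cO_E$-algebra map $W\to A$ for each object $A$, and all maps in the site are $W$-linear. Besides flat descent of vector bundles, we use two facts.
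\begin{itemize}
\item[(P1)] For an object $(A,I)$ with $I$ principal, the coproduct $\fS\sqcup A$ exists and is $(\pi,I)$-completely faithfully flat over $A$. In particular $\fS$ covers the final object of the topos. See \cite[Example 2.6]{BS}, and \cite[Proposition 2.6.6 and \S6]{Ito} for general $E$.
\item[(P2)] The functor $T$ is an equivalence from Laurent $F$-crystals to continuous representations of $G_K$ on finite free $\cO_E$-modules, and $T(\F)\otimes_{\cO_E}W_{\cO_E}(C^\flat)=\F(\Ainf)$ \cite{Mar}.
\end{itemize}

Let $\cC$ be the full subcategory of objects $A$ such that $A/I$ is $\pi$-torsion free and there exists a map $\fS\to A$. The map is not part of the data. By (P1), $\cC$ is stable under $\fS\sqcup-$, so it contains the \v Cech nerve of $\fS$. Crystals of vector bundles on $\cC$ and on $(\cO_K)_\Prism$ are therefore the same: both are finite free $\fS$-modules with a descent datum.

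For $A\in\cC$ define, functorially in $A$,
\[
A\langle I/\pi\rangle=A[I/\pi]^\wedge_\pi,\qquad R_A=A\langle I/\pi\rangle[1/\pi],\qquad\BB(A)=A[1/\pi]^\wedge_I .
\]
Given a map $\fS\to A$, we have $A[I/\pi]=A[u^e/\pi]$, so $\varphi$ extends to $R_A$. The image of $A[I/\pi]$ in $(A/I^h)[1/\pi]$ lies in the $\pi$-adically complete module $\pi^{-h}(A/I^h)$, which gives a natural map $R_A\to\BB(A)$. By Hensel's lemma $\BB(A)$ is a $K$-algebra, naturally in $A$. The ring $R:=R_\fS$ consists of the series in $L[[u]]$ that converge on the closed disk $|u|\le\rho$, and $R_{\Ainf}=B^+_{\max,E}$ by \eqref{bmax}.

\begin{lem}\label{free}
Let $\fS\to A$ be a map in $\cC$. There are $b_i\in A$ such that every element of $A$ (resp.\ $R_A$) is uniquely a sum $\sum a_ib_i$ with $a_i\to0$ in $\fS$ (resp.\ $R$). In particular $(\pi,d)$ is a regular sequence on $A$, we have $A\subseteq R_A$, and nonzero elements of $R$ are nonzerodivisors in $R_A$.
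\end{lem}
\begin{proof}
The sequence $(d,\pi)$ is regular on the $d$-adically separated ring $A$, hence so is $(\pi,d)$. Since $d\equiv u^e\bmod\pi$, so is $(\pi,u)$. Thus $\mathrm{gr}_\m A=\mathrm{gr}_\m\fS\otimes_kA/\m A$. As $A$ is $\m$-adically complete, any lift $(b_i)$ of a $k$-basis of $A/\m A$ identifies $A$ with the completion of $\bigoplus\fS b_i$. In particular $A$ is flat over the noetherian ring $\fS$, so $A[I/\pi]=A\otimes_\fS\fS[d/\pi]$. A power of $\m$ kills $\fS[d/\pi]/\pi^j$, so $A[I/\pi]/\pi^j$ is free over this ring on the $b_i$. Now take the limit over $j$.
\end{proof}

From now on $\tS:=\fS\sqcup\Ainf$, and $(b_i)$ is such a basis of $\tS$ over $\fS$, with coordinate forms $\ell_i$. For any map $\sigma:\fS\to A$ in $\cC$, the completed base change of $\tS$ lies in $\cC$ and has the universal property of $\widetilde A:=A\sqcup\Ainf$. Thus
\begin{equation}\label{basechange}
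\widetilde A=A\,\widehat\otimes_{\sigma,\fS}\,\tS=\widehat{\bigoplus}_iAb_i .
\end{equation}
An $A$-linear form $\ell:\widetilde A\to A$ extends by localization and completion to an $R_A$-linear map $R_{\widetilde A}\to R_A$. It extends in the same way to the rings $\BB(-)$ and $(-)[1/I]^\wedge_\pi$, compatibly with the maps $R_{(-)}\to\BB(-)$. We denote all these extensions by $\ell$.

\subsection{Bounded functions on the open unit disk}
For $x=\sum x_ju^j$ and $0<r\le1$, put $|x|_r=\sup_j|x_j|r^j\in[0,\infty]$. Then $|\varphi(x)|_r=|x|_{r^q}$, and $|\cdot|_\rho$ is a multiplicative norm defining the topology of $R$. Let
\[
\lambda=\prod_{j\ge0}\varphi^j\bigl(d/d(0)\bigr)\in R.
\]
Since $|d/d(0)-1|_r<1$ for $r<\rho$, the element $\varphi(\lambda)$ is a unit of $R$. Moreover $\pi\lambda\sim d\,\varphi(\lambda)$.

\begin{lem}\label{bound}
Let $m\ge0$, and let $\Sigma\subseteq d^mR$ be bounded for $|\cdot|_\rho$. Suppose that $\pi^m\Sigma$ lies in the closure of the $\fS$-span of $\varphi(\Sigma)$. Then $\Sigma\subseteq\pi^{-a}\lambda^m\fS$ for some $a$.
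\end{lem}
\begin{proof}
We first note that
\begin{equation}\label{divide}
|x|_r\le r^{-e}|d\,x|_r\qquad(x\in R,\ \rho\le r\le1).
\end{equation}
Indeed, over $C$ the polynomial $d$ is a product of $e$ factors $u-c$ with $|c|=\rho$. If $y=(u-c)x$ and $x$ converges at $c$, then $x_j=\sum_{i>j}y_ic^{i-j-1}$, whence $|x|_r\le r^{-1}|y|_r$.

Put $\Sigma'=\lambda^{-m}\Sigma\subseteq R$ and $M(r)=\sup_{x\in\Sigma'}|x|_r$, so that $M(\rho)<\infty$. Dividing the hypothesis by the unit $\varphi(\lambda)^m$ shows that $d^m\Sigma'$ lies in the closure of the $\fS$-span of $\varphi(\Sigma')$. Bounds on coefficients pass to limits in $R$, so $|d^mx|_r\le M(r^q)$ for $x\in\Sigma'$. By \eqref{divide}, $M(r)\le r^{-em}M(r^q)$ for $\rho\le r\le1$. Hence, for all $j$,
\[
M(\rho^{1/q^j})\le\rho^{-em(1/q+\dots+1/q^j)}M(\rho)\le|\pi|^{-m}M(\rho).
\]
Letting $j\to\infty$ bounds all coefficients of all elements of $\Sigma'$ by $|\pi|^{-m}M(\rho)$.
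\end{proof}

\subsection{Lattices in isocrystals}
Let $D$ be an isocrystal of dimension $n$ with $m:=-t_N(D)\ge0$. For $A\in\cC$ put $\D(A)=D\otimes_LR_A$, with the diagonal Frobenius. Determinants of $n$-tuples in $\D(A)$ are taken in a fixed basis of $D$.

\begin{defn}
A \emph{lattice in $\D$} is a subfunctor $\E\subseteq\D$ such that $\E(\fS)$ is the $\fS$-span of $n$ vectors with nonzero determinant, and $\E(A)=A\cdot\sigma(\E(\fS))$ for every map $\sigma:\fS\to A$ in $\cC$. We write $\det\E\in R$ for this determinant, which is well defined up to $\fS^\times$.
\end{defn}

By Lemma \ref{free} the $n$ vectors stay linearly independent over every $A$, so a lattice is a crystal of vector bundles. The $A$-spans of the sets $\varphi(\E(A))$ form another lattice, with determinant $\pi^{-m}\varphi(\det\E)$. We identify it with the crystal $\varphi^*\E$.

\begin{lem}\label{height}
Let $\E$ be a lattice in $\D$ with $\E\subseteq\varphi^*\E$ and $\det\E\in\lambda^m\fS[1/\pi]$. Then the determinant $g\in\fS$ of the inclusion $\E(\fS)\subseteq\varphi^*\E(\fS)$ satisfies $g\sim d^m$.
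\end{lem}
\begin{proof}
We first show that $g$ has no zero in the disk $|u|<\rho$. The ring $Q=\{x\in L[[u]]:|x|_\rho\le1\}$ is $\pi$-adically complete and $\varphi$-stable, and $dQ=\pi Q$. Give $A=\fS\oplus Q\varepsilon$, where $\varepsilon^2=0$, the endomorphism
\[
\varphi(x+y\varepsilon)=\varphi(x)+qu^{q-1}\varphi(y)\varepsilon .
\]
It lifts the $q$-th power map because $\pi\mid q$. So $(A,(d))$ is a bounded prism, and the inclusion $\fS\to A$ makes it an object of $(\cO_K)_\Prism$. Write $x'$ for the derivative of $x$ in $u$. The ring map $\fS\to A$, $x\mapsto x+\pi x'\varepsilon$, commutes with $\varphi$ and agrees with the inclusion modulo $d$. It is therefore a second map in the site. As $\E\to\varphi^*\E$ extends to a map of crystals on the whole site, the two images of $g$ generate the same ideal of $A$. This gives $\pi g'\in gQ$. Elements of $Q$ converge on $|u|<\rho$, so $g'/g$ has no pole there, and $g$ has no zero there.

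Write $\det\E=\lambda^mf$ with $0\ne f\in\fS[1/\pi]$. Then
\begin{equation}\label{fg}
g\,\varphi(f)\sim d^mf .
\end{equation}
By Weierstrass preparation $f$ has finitely many zeros in the open unit disk. Let $z(r)$ be the number of them in $|u|\le r$, with multiplicity. The corresponding number for $\varphi(f)$ is $qz(r^q)$. For $r<\rho$, \eqref{fg} gives $z(r)=qz(r^q)=q^2z(r^{q^2})=\cdots$, so $z(r)=0$. If $f$ had any zero, the largest absolute value $r$ of a zero would thus be at least $\rho$. Then $\varphi(f)$ would have a zero of absolute value $r^{1/q}>r$, where $d^mf$ does not vanish. This contradicts \eqref{fg}. So $f$ is a power of $\pi$ times a unit of $\fS$, and $g\sim d^m$.
\end{proof}

\subsection{The lattice generated by the periods}
Let $T\in\mathrm{Rep}^{\mathrm{cris}}_{\cO_E}(G_K)$ be nonnegative of rank $n$. Let $D$ be the dual of $H=H(T[1/\pi])$, so that $m=t_N(H)$. By Lemma \ref{criterion}, evaluation gives a $G_K$-equivariant embedding
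\[
T\subseteq\D(\Ainf)^{\varphi=1},
\]
under which a basis of $T$ has nonzero determinant. We use the same letter for $t\in T$ and its image in any $\D(\widetilde A)$.

\begin{thm}\label{construct}
There is a smallest lattice $\E_T$ in $\D$ with $T\subseteq\E_T(\Ainf)$. It is contained in $\varphi^*\E_T$, and over $\fS$ this inclusion has determinant $\sim d^m$. The inverse of the inclusion makes $\E_T$ a prismatic $F$-crystal, functorial in $T$, and $T(\E_T)=T$.
\end{thm}
\begin{proof}
For $t\in T$ write $t=\sum_it_ib_i$ in $\D(\tS)$, where $t_i=\ell_i(t)\in\D(\fS)$ tends to $0$. Call the vectors $t_i$, for all $t$ and $i$, the \emph{coefficients}. They form a bounded set, since $T$ is finitely generated. Let $N$ be their $\fS$-span, and let $\Sigma\subseteq R$ be the bounded set of determinants of $n$-tuples of coefficients. The determinant of a basis of $T$ stays nonzero in $R_{\tS}$, because $\Ainf\to\tS$ has a retraction. Expanding it multilinearly shows that $\Sigma\neq\{0\}$.

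\medskip\noindent\emph{Step 1: $\Sigma\subseteq\pi^{-a}\lambda^m\fS$ for some $a$.}
Take $x_j$ and $h_j$ as in Lemma \ref{criterion}. Since $T$ is $E$-crystalline, $\sum h_j=m$. The $x_j\in\Hom_L(D,K)$ are coordinates on $D\otimes_L\BB(A)$ for every $A\in\cC$. We have $x_j(t)\in I^{h_j}\BB(A)$ for $A=\Ainf$, hence for $A=\tS$. As $\ell_i$ is $\BB(\fS)$-linear, it follows that $x_j(t_i)\in d^{h_j}\BB(\fS)$. So every element of $\Sigma$ vanishes in $\BB(\fS)/d^m=L[u]/d^m=R/d^m$.

Next, applying $\ell_i$ to $t=\varphi(t)=\sum_j\varphi(t_j)\varphi(b_j)$ gives the convergent sum
\[
t_i=\sum_j\ell_i(\varphi(b_j))\,\varphi(t_j),\qquad\ell_i(\varphi(b_j))\in\fS .
\]
Since $\det(\varphi v_1,\dots,\varphi v_n)\sim\pi^{-m}\varphi(\det(v_1,\dots,v_n))$, multilinearity shows that $\pi^m\Sigma$ lies in the closure of the $\fS$-span of $\varphi(\Sigma)$. Lemma \ref{bound} now applies.

\medskip\noindent\emph{Step 2: $N$ is finitely generated of rank $n$, and $T\subseteq\tS\cdot N$.}
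Put $\Delta=\pi^a\lambda^{-m}\det$, which takes values in $\fS$ on $n$-tuples from $N$. Choose $v_1,\dots,v_n\in N$ with $c=\Delta(v_1,\dots,v_n)\neq0$. Cramer's rule in $D\otimes_L\operatorname{Frac}R$ reads
\[
v=\sum_{j=1}^n\Delta(v_1,\dots,v_{j-1},v,v_{j+1},\dots,v_n)\,\frac{v_j}{c}.
\]
So $N$ lies between $cF$ and the free module $F=\bigoplus_j\fS\,v_j/c$, which proves the first claim.

The same formula shows that, for fixed $t$, the coordinates of $t_i$ in $F$ tend to $0$ for $|\cdot|_\rho$. They then tend to $0$ $\m$-adically, since an element $x\in\fS$ with $|x|_\rho\le|\pi|^j$ lies in $\m^j$. By the Artin--Rees lemma, $t_i\to0$ in the $\m$-adic topology of $N$. If $w_1,\dots,w_s$ generate $N$, we can therefore write $t_i=\sum_ja_{ij}w_j$ with $a_{ij}\to0$ in $\fS$ for each $j$. Then $t=\sum_j(\sum_ia_{ij}b_i)w_j\in\tS\cdot N$.

\medskip\noindent\emph{Step 3: the crystal.}
For every map $\sigma:\fS\to A$ in $\cC$ we claim that
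\begin{equation}\label{intrinsic}
A\cdot\sigma(N)=\sum_{t\in T}\ \sum_{\ell\in\Hom_A(\widetilde A,A)}A\,\ell(t)\quad\text{in }\D(A).
\end{equation}
Indeed, the coordinate forms of \eqref{basechange} send $t$ to the $\sigma(t_i)$, which gives one inclusion. By Step 2 we have $t\in\widetilde A\cdot\sigma(N)$, and applying $\ell$ gives the other. The right side of \eqref{intrinsic} does not depend on $\sigma$.

Since $\fS$ is regular local of dimension $2$, the double dual $\fM$ of $N$ is free of rank $n$, and $\fM/N$ has finite length. Hence $\fM\subseteq N[1/\pi]\subseteq\D(\fS)$, and the determinant of a basis of $\fM$ is a nonzero element of $\lambda^m\fS[1/\pi]$. For an $A$-submodule $P\subseteq\D(A)$ put
\[
P^{\sat}=\{x\in\D(A):(\pi,I)^jx\subseteq P\text{ for some }j\}.
\]
If $P$ is free then $P^\sat=P$, because $(\pi,d)$ is a regular sequence. By Lemma \ref{free} the module $A\cdot\sigma(\fM)$ is free, so
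\[
\E_T(A):=A\cdot\sigma(\fM)=(A\cdot\sigma(N))^\sat .
\]
This is independent of $\sigma$, and so defines a lattice $\E_T$. We have $T\subseteq\E_T(\tS)$ by Step 2. Applying a retraction $\tS\to\Ainf$ gives $T\subseteq\E_T(\Ainf)$.

Let $\E$ be any lattice with $T\subseteq\E(\Ainf)$. Then $T\subseteq\tS\cdot\E(\fS)$, so $N\subseteq\E(\fS)$, and $\fM=N^\sat\subseteq\E(\fS)$. Thus $\E_T$ is the smallest such lattice.

\medskip\noindent\emph{Step 4: Frobenius and functoriality.}
As $T=\varphi(T)\subseteq\varphi^*\E_T(\Ainf)$, minimality gives $\E_T\subseteq\varphi^*\E_T$. By Lemma \ref{height} this inclusion has determinant $\sim d^m$, so it becomes an isomorphism on inverting $\I_\Prism$. A map $T\to T'$ induces a map of isocrystals $D\to D'$. The resulting map $\D\to\D'$ commutes with $\varphi$ and sends coefficients to coefficients. It therefore sends $N^\sat$ into $N'^{\,\sat}$, and gives a map of $F$-crystals $\E_T\to\E_{T'}$.

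\medskip\noindent\emph{Step 5: the \'etale realization.}
By construction there is a natural $G_K$-equivariant inclusion $T\subseteq T(\E_T)$. By (P2) it comes from a map $\alpha:\F\to\E_T[1/\I_\Prism]^\wedge_\pi$ of Laurent $F$-crystals of rank $n$. Each $t\in T$ lies in the image of $\alpha$ over $\Ainf$, hence over $\tS$. The map $\alpha(\tS)$ is the base change of $\alpha(\fS)$, so applying $\ell_i$ shows that $t_i$ lies in the image of $\alpha(\fS)$. Since $N[1/d]=\fM[1/d]$, the map $\alpha(\fS)$ is surjective. It is then an isomorphism, the ranks being equal. Hence $T=T(\E_T)$.
\end{proof}

\section{Prismatic \texorpdfstring{$F$}{F}-crystals and Galois representations}\label{equiv}
\subsection{The \'etale realization of an \texorpdfstring{$F$}{F}-crystal}
Call a prismatic $F$-crystal $\E$ \emph{nonnegative} if $\varphi_\E^{-1}$ restricts to a map $\psi:\E\to\varphi^*\E$. This can be checked on the cover $\fS$. The crystals $\E_T$ are nonnegative, and we now show that there are no others.

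\begin{prop}\label{converse}
Let $\E$ be a nonnegative prismatic $F$-crystal and $T=T(\E)$. Then $V=T[1/\pi]$ is nonnegative and $E$-crystalline, and $\E\simeq\E_T$.
\end{prop}
\begin{proof}
Let $n$ be the rank of $\E$. The determinant of $\psi(\fS)$ is invertible in $\fS[1/d]$, so it is $\sim d^m$ for some $m\ge0$. Setting $u=0$ shows that the isocrystal $D=\E(W)[1/\pi]$ has $t_N(D)=-m$.

\medskip\noindent\emph{Step 1: $T\subseteq\E(\Ainf)$} (compare \cite[Lemma 4.26]{BMS}).
In a basis of $\E(\Ainf)$, an element of $T$ is a vector $x$ over $W_{\cO_E}(C^\flat)$ with $\varphi(x)=\Psi x$, where $\Psi\in M_n(\Ainf)$ is the matrix of $\psi$. Fix $j\geq 1$. Among the Teichm\"uller coefficients of the entries of $x\bmod\pi^j$, let $c$ have the largest absolute value. Modulo $\pi^j$ we have $x\in[c]\Ainf^n$, hence $\varphi(x)=\Psi x\in[c]\Ainf^n$. So $|c|^q\le|c|$, that is, $c\in\cO_C^\flat$. As $j$ is arbitrary, $x\in\Ainf^n$.

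\medskip\noindent\emph{Step 2: $\E$ is a lattice in $\D$.}
For $A\in\cC$ put $P=A\langle I/\pi\rangle$ and $S=A+\pi P$. The ring $S$ is $\pi$-adically complete, because $\pi P\subseteq S\subseteq P$. Choose a map $\fS\to A$. Since $P=A[u^e/\pi]+\pi P$ and $\varphi(u^e/\pi)\in\pi P$, we have $\varphi(P)\subseteq S$. It follows that
\[
\varphi(a+\pi y)\equiv a^q\equiv(a+\pi y)^q\pmod{\pi S}\qquad(a\in A,\ y\in P),
\]
and that $\varphi(I)\subseteq\pi S$. In particular $(S,(\pi))$ is a prism. Fix $j$ with $q^j\ge2e$, and make $S$ an object of $(\cO_K)_\Prism$ through $\varphi^j:A\to S$. As $\varphi^j(u)\in\pi^2P\subseteq\pi S$, the map $\cO_K\to S/\pi$ factors through $k$. So $\varphi^j:W\to S$ is also a map in the site. Neither of these two maps depends on the chosen map $\fS\to A$. The crystal property gives the isomorphism in the middle of the composite
\begin{multline*}
\iota:\ \E(A)\xrightarrow{\ \psi^j\ }(\varphi^{j*}\E)(A)\otimes_AS\simeq(\varphi^{j*}\E)(W)\otimes_WS\\
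\xrightarrow{\ \psi^{-j}\ }D\otimes_WS=\D(A),
\end{multline*}
where $\psi^j:\E\to\varphi^{j*}\E$ is the iterate of $\psi$. All three maps are natural in $A$ and commute with the Frobenius structures. For $A=\fS$, the determinant of $\iota$ is $\prod_{i<j}\varphi^i(d)^m$ times a unit of $R$, so it lies in $d^mR^\times$. Thus $\iota$ identifies $\E$ with a lattice in $\D$, and $\psi$ with an inclusion $\E\subseteq\varphi^*\E$.

\medskip\noindent\emph{Step 3: $V$ is $E$-crystalline.}
Steps 1 and 2 give a $G_K$-equivariant map $T\to\D(\Ainf)^{\varphi=1}$. The determinant $y$ of a basis of $T$ is $\det\E$ times a nonzero element of $\Ainf$. So $y$ is divisible by $\xi^m$, and it is nonzero by Lemma \ref{free}. The induced map of isocrystals $D^\vee\to H(V)$ is therefore injective, and its image consists of maps with values in $B^+_{\max,E}$. By Lemma \ref{criterion}(1), $H(V)=D^\vee$ and $V$ is nonnegative. In the notation of Lemma \ref{criterion}(2), the valuation of $y$ in $\BdR^+$ is $\sum h_j$. Hence $\sum h_j\ge m=t_N(H(V))$, and $V$ is $E$-crystalline.

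\medskip\noindent\emph{Step 4: $\E=\E_T$.}
By minimality $\E_T\subseteq\E$. Let $f\in\fS$ be the determinant of this inclusion. It induces an isomorphism on \'etale realizations, so $f$ is a unit in $W_{\cO_E}(C^\flat)$, and $\pi\nmid f$. The maps $\psi$ of both crystals have determinant $\sim d^m$, so $\varphi(f)\sim f$. Comparing $u$-adic valuations modulo $\pi$ shows that $f$ is a unit.
\end{proof}

\subsection{Full faithfulness and essential surjectivity}
\begin{proof}[Proof of Theorem \ref{main}]
The functor $T$ is faithful, because $\fS$ is a cover and $\fS\to W_{\cO_E}(C^\flat)$ is injective. By Proposition \ref{converse} it sends nonnegative $F$-crystals to nonnegative $E$-crystalline lattices, and every nonnegative $F$-crystal is isomorphic to some $\E_T$. By Theorem \ref{construct} we have $T(\E_T)=T$, and every map $T\to T'$ is the realization of a map $\E_T\to\E_{T'}$. So $T$ is an equivalence between the nonnegative objects on the two sides.

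Finally, let $\cO\{1\}=\E_{\cO_E(\chi)}$. This $F$-crystal has rank one and realization $\chi$. Here $m=1$, so over $\fS$ its map $\psi$ is $d$ times a unit. Hence every prismatic $F$-crystal becomes nonnegative after tensoring with a large power of $\cO\{1\}$, just as every $E$-crystalline lattice does after twisting by a large power of $\chi$. Both twists are autoequivalences, and $T$ commutes with tensor products. It follows that $T$ takes values in $\mathrm{Rep}^{\mathrm{cris}}_{\cO_E}(G_K)$, and that it is fully faithful and essentially surjective.
\end{proof}

\end{document}
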